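# Limits of actions under the Gromov–Hausdorff propinquity: beyond countable categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that uniformly Lipschitz approximate actions of a countable category pass, along a subsequence, to limits for the Gromov–Hausdorff propinquity. We replace the Lipschitz hypothesis by a necessary and sufficient condition, obtain the optimal norm bound, and extend the theorem to a large class of uncountable categories. We determine exactly which second countable locally compact groups satisfy it. A Lie group does so if and only if its Lie algebra is perfect, and a compact group if and only if it has finitely many irreducible representations of each dimension. For these groups the limit action is automatically continuous. As an application, we disprove a conjecture of Latrémolière on finite-dimensional approximation of ergodic actions.

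## 1. Introduction

### Setting

Fix an admissible function $F:[0,\infty)^4\to[0,\infty)$. A *space* is an $F$-quasi-Leibniz quantum compact metric space in the sense of [L1]. Every L-seminorm is denoted by $L$, and $L(a)<\infty$ is understood to imply $a=a^*$.

We write $A_n\to A$ when tunnels from $A$ to $A_n$ with extents $\chi_n\to0$ have been chosen. This is convergence for the dual propinquity. Any choice of tunnels is allowed.

A *map* is a bounded, unital, $*$-preserving linear map. For maps $\varphi,\psi:A\to B$, put
$$\delta(\varphi,\psi)=\sup_{L(a)\le1}\|\varphi(a)-\psi(a)\|,\qquad \operatorname{dil}\varphi=\sup_{L(a)\le1}L(\varphi(a)),$$
$$m_\varphi(k)=\sup_{L(a)\le1}\ \inf_{L(b)\le k}\|\varphi(a)-b\|.$$

A sequence of maps $\varphi_n:A_n\to B_n$ is **tame** if
$$\sup_n\|\varphi_n\|<\infty\quad\text{and}\quad\lim_{k\to\infty}\sup_n m_{\varphi_n}(k)=0.$$
Since $m_\varphi(k)=0$ exactly when $\operatorname{dil}\varphi\le k$, sequences with bounded norms and dilations are tame. Tame maps need not be Lipschitz: uniformly Hölder maps between compact metric spaces of bounded diameter give examples.

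If $A_n\to A$ and $B_n\to B$, the tunnels define convergence $\varphi_n\to\varphi$, as well as convergence along a free ultrafilter $\omega$ on $\mathbb N$. Section 2 gives the definition and shows that it extends the one in [L1].

Let $\mathcal S$ be a small category. Suppose we are given $A_n^x\to A^x$ for each object $x$, and maps $\varphi_n^s:A_n^x\to A_n^y$ for each arrow $s:x\to y$. These maps form an **asymptotic action** if, for all composable $s,t$ and all objects $x$,
$$\delta(\varphi_n^s\varphi_n^t,\varphi_n^{st})\to0,\qquad \delta(\varphi_n^{1_x},\mathrm{id})\to0 .$$
It is *tame* if $(\varphi_n^s)_n$ is tame for each $s$. No uniformity in $s$ or $t$ is required. An asymptotic action of a topological group is *Borel* if every function $g\mapsto\varphi_n^g(a)$ is Borel.

### Previous results

The main theorem of [L1] assumes that $\mathcal S$ is countable and that $\|\varphi_n^s\|,\operatorname{dil}\varphi_n^s\le D(s)$. It gives a subsequence converging at every arrow to a functor $\Psi$ with $\|\Psi(s)\|\le\sqrt2D(s)$ and $\operatorname{dil}\Psi(s)\le D(s)$. Multiplicativity and the distances $\delta$ pass to the limit, and so does positivity under a density assumption.

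Uncountable groups and monoids are treated in [L1, §3]. Compactness for the covariant propinquity of [L3] is proved in [L4]. These results allow the acting monoid to vary with $n$, but they *assume* that the actions are equicontinuous in the group variable. Covariant convergence of inductive sequences is studied in [BCFL].

For classical spaces, Fukaya and Yamaguchi [FY] obtain a limit group of isometries, rather than a limit action of a given group. Harvey [H] obtains equicontinuity, after reparametrization, for certain isometric actions of compact Lie groups that are already known to converge equivariantly.

### New results

**Theorem A.** *Let $\mathcal S$ be any small category, and let $\varphi_n^s$ be maps with $\sup_n\|\varphi_n^s\|<\infty$ for each $s$. They form a tame asymptotic action if and only if, for every free ultrafilter $\omega$, the limits $\Psi_\omega(s)=\lim_\omega\varphi_n^s$ exist and form a functor. In that case:*

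*(a) $\|\Psi_\omega(s)\|\le\lim_\omega\|\varphi_n^s\|$. The same inequality holds for the completely bounded norm, for $\operatorname{dil}$, and for each $m_{(\cdot)}(k)$.*

*(b) If all $\varphi_n^s$ are positive, completely positive, or multiplicative, then so is $\Psi_\omega(s)$.*

*(c) $\delta(\Psi_\omega(s),\Psi_\omega(t))=\lim_\omega\delta(\varphi_n^s,\varphi_n^t)$ for parallel arrows $s,t$.*

Constant sequences show that (a) is optimal. The harder question is when ultrafilters can be replaced by a single subsequence.

Write *lcsc* for locally compact and second countable. A compact group is *tall* if it has finitely many inequivalent irreducible unitary representations of each dimension. A Lie algebra $\mathfrak h$ is *perfect* if $[\mathfrak h,\mathfrak h]=\mathfrak h$.

A *splitting* of a locally compact group $G$ is a continuous open homomorphism $\theta:H\times K\to G$ with discrete kernel, where $H$ is a connected, simply connected Lie group and $K$ is compact. Splittings always exist, by the Iwasawa–Gluškov theorem [HK, Theorem C].

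**Definition.** An lcsc group is **locally tall** if it has a splitting in which the Lie algebra of $H$ is perfect and $K$ is tall.

**Theorem B.** *Let $\mathcal S$ be generated by countably many arrows together with the images of countably many homomorphisms $G_i\to\operatorname{Aut}_{\mathcal S}(x_i)$, where each $G_i$ is locally tall. Then every tame asymptotic action of $\mathcal S$ that is Borel on each $G_i$ has a subsequence converging at every arrow. The limit is a functor satisfying (a)–(c) along this subsequence, and it is strongly continuous on each $G_i$.*

With no groups $G_i$, this contains the main theorem of [L1]. For lcsc groups it cannot be extended further.

**Theorem C.** *For an lcsc group $G$, the following are equivalent.*

1. *$G$ is locally tall.*
2. *Every Borel tame asymptotic action of $G$ has a subsequence converging at every $g\in G$.*
3. *Whenever $G$ acts continuously on a Gromov–Hausdorff convergent sequence of compact metric spaces, with Lipschitz constants bounded uniformly in $n$ and locally in $g$, some subsequence converges at every $g$ for some choice of tunnels.*
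4. *In every splitting of $G$, the Lie algebra of $H$ is perfect and $K$ is tall.*

Thus a second countable Lie group qualifies exactly when its Lie algebra is perfect, and a compact metrizable group exactly when it is tall. Countable discrete groups, connected semisimple Lie groups, the Poincaré group and $\prod_{n\ge2}SU(n)$ qualify. The groups $\mathbb R$, $U(n)$, $\mathbb Z_p$ and $SU(2)^{\mathbb N}$ do not. Theorem B also covers unions such as $SU(\infty)$. I know of no earlier version of this characterization, even for commutative algebras.

For a fixed locally tall group, the equicontinuity hypothesis of [L1, L4] can therefore be deleted.

**Corollary D.** *Let $G$ be locally tall, with a proper left-invariant compatible metric. Let $\alpha_n$ be strongly continuous actions of $G$ by positive maps on $A_n\to A$, with $\sup_n\operatorname{dil}\alpha_n^g<\infty$ for each $g$. Then a subsequence of $(A_n,G,\alpha_n)$ converges for the covariant propinquity to a Lipschitz dynamical system $(A,G,\alpha)$.*

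**Corollary E.** *Let $G\ne1$ be a compact connected semisimple Lie group. Let $\alpha_n$ be strongly continuous ergodic actions of $G$ by $*$-automorphisms on $A_n\to A$, with $(\alpha_n^g)_n$ tame for each $g$. Then $A$ carries an ergodic action of $G$. If the $A_n$ are finite-dimensional, then $A$ embeds in $C(G,M_d)$ for some $d$, and $A\not\cong C(G)$.*

In particular, these limits of finite-dimensional algebras are of type I. In [L1] this is proved for $SU(2)$ and seminorms defined by a length function, using Wassermann's classification. It is also conjectured in [L1, §3] that every C\*-algebra with an ergodic action of a compact Lie group is such a limit. Corollary E disproves this for every nontrivial compact connected semisimple group; see the end of Section 7.

## 2. Limits of maps and proof of Theorem A

The description of quantum Gromov–Hausdorff limits by ultraproducts is due to Guido and Isola [GI]. We derive the version we need from tunnels.

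In any space, the set $\mathsf B_r(A)=\{a:\|a\|\le r,\ L(a)\le r\}$ is compact, and $\{L\le1\}$ is bounded modulo $\mathbb R1$ [R1]. In particular, $A$ is separable.

Let $(D_n,\pi_n,\pi_n')$ be the chosen tunnel from $A$ to $A_n$. Write $a\sim_l b$ if $a=\pi_n(d)$ and $b=\pi_n'(d)$ for some $d$ with $L(d)\le l$. The definition of extent gives $\|d\|\le\min(\|a\|,\|b\|)+l\chi_n$. This yields the following standard facts [L1, §1].

* **(T1)** If $a\sim_l b$, then $L(a),L(b)\le l$ and $\big|\|a\|-\|b\|\big|\le l\chi_n$.
* **(T2)** Every element of $A$ or $A_n$ with $L\le l$ has a $\sim_l$-partner. Indeed, the infimum defining the quotient seminorm is attained, by compactness.
* **(T3)** We have $1\sim_01$. If $a\sim_l b$ and $a'\sim_{l'}b'$, then $a+ta'\sim_{l+|t|l'}b+tb'$ for real $t$. The Jordan products, and likewise the Lie products, are related with constant $F(\|a\|+l\chi_n,\|a'\|+l'\chi_n,l,l')$.

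For $a\in\operatorname{dom}L$, choose $l$ and $a_n$ with $a\sim_l a_n$, and put
$$\iota(a)=[a_n]\in\textstyle\prod A_n/\bigoplus A_n .$$
By (T1) and (T3), $\iota$ is well defined, real linear and unital, it preserves Jordan and Lie products, and $\|a_n\|\to\|a\|$. It therefore extends to a unital $*$-homomorphism on $A$. Its composition $\iota_\omega$ with the quotient onto the ultraproduct $\prod_\omega A_n$ is isometric on self-adjoint elements, hence injective.

For a bounded sequence $a_n\in A_n$, write $a_n\to a$ if $[a_n]=\iota(a)$, and $a_n\to_\omega a$ if $[a_n]_\omega=\iota_\omega(a)$.

**Lemma 1.**

*(i) If $c_n\sim_l a_n$ and $(a_n)$ is bounded, then $a_n\to_\omega\lim_\omega c_n$. Consequently, the bounded sequences with $L(a_n)\le l$ all have $\omega$-limits, and these limits are exactly the elements with $L(a)\le l$.*

*(ii) For all $r,\varepsilon>0$, the sets $\mathsf B_r(A_n)$ have $\varepsilon$-nets of cardinality bounded independently of $n$.*

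*(iii) There is $r_0\ge1$ such that, for all $n$, the set $\{L\le1\}$ in $A_n$ equals $Z_n+\mathbb R1$, where $Z_n=\{a:L(a)\le1,\ \|a\|\le r_0\}$.*

*Proof.* (i) By (T1), the $c_n$ lie in some compact $\mathsf B_r(A)$. So $a=\lim_\omega c_n$ exists, and $L(a)\le l$. If $a\sim_l a_n'$, then $\|a_n-a_n'\|\le\|c_n-a\|+2l\chi_n\to_\omega0$. The consequence follows from (T2).

(ii) Put $r'=r(1+\sup\chi_n)$. Each element of $\mathsf B_r(A_n)$ has a $\sim_r$-partner in $\mathsf B_{r'}(A)$. Hence $\sim_{r'}$-partners of a finite $\varepsilon$-net of $\mathsf B_{r'}(A)$ approximate $\mathsf B_r(A_n)$ to within $\varepsilon+2r'\chi_n$. This handles all large $n$, and compactness handles the rest.

(iii) If $c\sim_1a$, then $\|a-t\|\le\|c-t\|+\chi_n$ for every real $t$. ∎

For a bounded sequence of maps $\varphi_n:A_n\to B_n$, let $\varphi_\omega$ be the induced map of ultraproducts. We write $\varphi=\lim_\omega\varphi_n$ if
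$$\varphi_\omega\iota_\omega=\iota_\omega\varphi .$$
We write $\varphi_n\to\varphi$ if this holds for every free $\omega$. Equivalently, $a_n\to a$ implies $\varphi_n(a_n)\to\varphi(a)$.

Suppose $\operatorname{dil}\varphi_n\le D$. The forward target sets of [L1] are
$$\{b:\ b\sim_{Dl}\varphi_n(a_n)\text{ for some }a_n\text{ with }a\sim_l a_n\}.$$
By Lemma 1(i), they converge to $\{\varphi(a)\}$ for all $a\in\operatorname{dom}L$ and $l\ge L(a)$ exactly when $\varphi_n\to\varphi$. So the two notions of convergence agree.

**Lemma 2.** *A bounded sequence of maps has a limit along every free ultrafilter if and only if it is tame. Limits respect composition and have the properties (a) and (b). Moreover,*
$$\delta(\lim_\omega\varphi_n,\lim_\omega\psi_n)=\lim_\omega\delta(\varphi_n,\psi_n).\tag{1}$$
*Any countably many tame sequences converge along a common subsequence.*

*Proof.* Let $(\varphi_n)$ be tame and let $a\sim_1a_n$. Choose $b_n$ with $L(b_n)\le k$ and $\|\varphi_n(a_n)-b_n\|\le m_{\varphi_n}(k)+1/n$. Lemma 1(i) gives
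$$\operatorname{dist}\big(\varphi_\omega\iota_\omega(a),\ \iota_\omega\{b:L(b)\le k\}\big)\le\lim_\omega m_{\varphi_n}(k).$$
Letting $k\to\infty$ shows that $\varphi_\omega\iota_\omega(A)\subseteq\iota_\omega(B)$. Thus $\varphi=\iota_\omega^{-1}\varphi_\omega\iota_\omega$ is the limit. The displayed inequality also proves (a) for $m$, and hence for $\operatorname{dil}$.

The rest of (a), all of (b), and compatibility with composition hold for $\varphi_\omega$. They pass to $\varphi$ because injective $*$-homomorphisms are complete isometries and complete order embeddings.

By Lemma 1(iii), the suprema defining $\delta$ and $m$ may be taken over the compact sets $Z_n$. Applying Lemma 1(i) to maximizers gives "$\ge$" in (1). Applying it to a fixed $a$ with $L(a)\le1$ gives "$\le$".

Now let $(\varphi_n)$ be bounded but not tame. For each fixed $n$ we have $m_{\varphi_n}(k)\downarrow0$, by compactness and density of $\operatorname{dom}L$. So there are $\varepsilon>0$, indices $n_1<n_2<\cdots$ and $a_{n_k}\in Z_{n_k}$ with
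$$\operatorname{dist}(\varphi_{n_k}(a_{n_k}),\{L\le k\})>\varepsilon .$$
Put $a_n=0$ for the other $n$, choose $\omega$ containing $\{n_k:k\ge1\}$, and let $a_n\to_\omega a$. Suppose $\varphi=\lim_\omega\varphi_n$ exists. Choose $b\in\operatorname{dom}L$ with $\|\varphi(a)-b\|<\varepsilon$, and $b_n\to b$ with $L(b_n)\le L(b)$. Then $\lim_\omega\|\varphi_n(a_n)-b_n\|<\varepsilon$, a contradiction.

For the last assertion, fix $\omega$. For each given sequence, with $\omega$-limit $\varphi$, and each $a$ in a countable dense set, choose $a_n\to a$ and $b_n\to\varphi(a)$. The countably many numerical sequences $\|\varphi_n(a_n)-b_n\|$ tend to $0$ along $\omega$, hence along a common subsequence. Density and boundedness finish the proof. ∎

**Proof of Theorem A.** By Lemma 2, all the limits exist exactly when each $(\varphi_n^s)_n$ is tame, and then (a)–(c) hold. By (1),
$$\delta(\Psi_\omega(s)\Psi_\omega(t),\Psi_\omega(st))=\lim_\omega\delta(\varphi_n^s\varphi_n^t,\varphi_n^{st}),$$
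and similarly for identities. A numerical sequence tends to $0$ exactly when it does so along every free ultrafilter. ∎

## 3. Two properties of locally tall groups

A *length* on $G$ is a symmetric subadditive function $\ell:G\to[0,\infty)$ with $\ell(e)=0$. It defines the left-invariant pseudometric $d(x,y)=\ell(x^{-1}y)$.

Call a family of lengths *uniformly precompact* if, for each compact $S\subseteq G$ and $\varepsilon>0$, there is $N$ such that, for every length in the family, $S$ is covered by $N$ sets of diameter at most $\varepsilon$.

**Proposition 3.** *On a locally tall group, every uniformly precompact family of continuous lengths is equicontinuous at $e$.*

The Lie case is a uniform version of van der Waerden's commutator argument [W]; compare Shtern [Sh]. The compact case uses the Fourier arguments of Bogolyubov and Gowers [G].

*Proof.* Pull the family back along a splitting $\theta$ as in the definition. Since $\theta$ is open and lengths are subadditive, it suffices to treat $H$ and $K$ separately. Fix $\varepsilon>0$.

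*The Lie group $H$.* Choose a compact identity neighbourhood $U$ and a basis $X_1,\dots,X_q$ of $\mathfrak h$. Since $(e^z-1)/z$ equals $1$ at $z=0$, there is $t_0>0$ such that
$$\operatorname{range}(\operatorname{Ad}(\exp tX_i)-1)=[X_i,\mathfrak h]\qquad(0<t\le t_0).\tag{2}$$
Let $N$ correspond to $\varepsilon$ and $S=\bigcup_i\exp([0,t_0]X_i)U$, and put $M=N^N$.

Given $\ell$ in the family, cover $S$ by $N$ sets of diameter at most $\varepsilon$. Choose an $\varepsilon$-net of $U\subseteq S$ with at most $N$ points. Fix $i$. Among the $M+1$ elements $g_j=\exp(jt_0X_i/M)$, $0\le j\le M$, there are two, say $g_j$ and $g_{j'}$ with $j<j'$, that send each net point into a common member of the cover. By left invariance, $d(g_jy,g_{j'}y)\le3\varepsilon$ for every $y\in U$. Thus $h_i=g_j^{-1}g_{j'}$ satisfies
$$\ell(y^{-1}h_iy)\le3\varepsilon\qquad(y\in U).$$

Define
$$\Phi(y_1,\dots,y_q)=\prod_{i=1}^q y_i^{-1}h_iy_ih_i^{-1}.$$
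Then $\ell\le6q\varepsilon$ on $\Phi(U^q)$. The differential of $\Phi$ at the identity is $(Y_i)\mapsto\sum_i(\operatorname{Ad}h_i-1)Y_i$. By (2), its range is $[\mathfrak h,\mathfrak h]=\mathfrak h$. So $\Phi(U^q)$ is an identity neighbourhood.

There are at most $M^q$ possible tuples $(h_i)$. The intersection of the corresponding neighbourhoods works for the whole family.

*The compact group $K$.* Let $\mu$ be the Haar probability measure, and let $N$ correspond to $\varepsilon$ and $K$. The symmetric set $B=\{\ell\le\varepsilon\}$ has measure at least $1/N$.

For an irreducible representation $\pi$ of dimension $d_\pi$, the operator $T_\pi=\int_B\pi\,d\mu$ is self-adjoint. Plancherel's formula gives $\sum_\pi d_\pi\operatorname{Tr}T_\pi^2=\mu(B)\le1$, so $\|T_\pi\|^2\le1/d_\pi$. The fourfold convolution power of $1_B$ is
$$u(g)=\sum_\pi d_\pi\operatorname{Tr}(T_\pi^4\pi(g)^*).$$
Consequently,
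$$u(e)\ge N^{-4},\qquad |u(g)-u(e)|\le\sup_\pi\frac{\|\pi(g)-1\|}{d_\pi}.$$
Since $K$ is tall, the supremum tends to $0$ as $g\to e$. Hence $u>0$ on an identity neighbourhood depending only on $N$. Every $g$ in it lies in $B^4$, so $\ell(g)\le4\varepsilon$. ∎

An asymptotic action does not define lengths, since the group law holds only in the limit and only pointwise. The next proposition overcomes this. It uses the almost periodicity of convolutions, a principle familiar from [CS].

**Proposition 4.** *Let $G$ be locally tall, with left Haar measure $\mu$. Let $E\subseteq G$ be compact and $c>0$. There is an identity neighbourhood $V$ with the following property. If $g\in V$ and $E_n\subseteq E$ are Borel sets with $\mu(E_n)\ge c$, then*
$$g=x_1x_2^{-1}x_3x_4^{-1}$$
*for some $x_1,\dots,x_4$ such that $\{x_1,\dots,x_4\}\subseteq E_n$ for infinitely many $n$.*

*Proof.* For Borel $Y\subseteq E$ with $\mu(Y)\ge c$, put $u_Y(z)=\mu(Y\cap zY)$. This function is supported in $EE^{-1}$ and has integral $\mu(Y)\mu(Y^{-1})$. The modular function is bounded on $E$. So Cauchy–Schwarz gives $\eta>0$, independent of $Y$, with $\|u_Y\|_2^2\ge2\eta$.

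Let $\lambda$ be the left regular representation. We claim that the continuous lengths $\ell_Y(g)=\|\lambda_gu_Y-u_Y\|_2$ are uniformly precompact. For $g$ in a compact set $S$, we have $\lambda_gu_Y=T_Y1_{gY}$, where
$$T_Y:L^2(SE)\to L^2(G),\qquad (T_Y\xi)(z)=\int_{zY}\xi\,d\mu .$$
The squared Hilbert–Schmidt norm of $T_Y$ is $\mu(SE)\mu(Y^{-1})\le R:=\mu(SE)\mu(E^{-1})$. Thus $T_Y$ is within $\varepsilon$ of an operator of rank at most $R/\varepsilon^2$ and norm at most $\sqrt R$. Since $\|1_{gY}\|_2^2\le\mu(E)$, the claim follows.

Proposition 3 gives $V$ on which $\ell_Y^2\le2\eta$ for all $Y$. For $g\in V$,
$$\eta\le\langle u_Y,\lambda_gu_Y\rangle=\mu^{\otimes3}\{(x,x',z):\ x,\ z^{-1}x,\ z^{-1}gx',\ x'\in Y\}.$$
Take $Y=E_n$. The resulting sets of triples have measure at least $\eta$ and lie in $E\times E\times EE^{-1}$, which has finite measure. Some triple therefore belongs to infinitely many of them. Put $(x_1,x_2,x_3,x_4)=(x,z^{-1}x,z^{-1}gx',x')$. ∎

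## 4. Proof of Theorem B

Let $(\varphi_n^g)$ be a Borel tame asymptotic action of an lcsc group $G$ on $A_n\to A$. For now, $G$ need not be locally tall.

By separability, $\|\varphi_n^g\|$ and $m_{\varphi_n^g}(k)$ are Borel functions of $g$. Egorov's theorem and inner regularity give a compact set $E$ of positive Haar measure, a constant $C$, and a sequence $m(k)\to0$ such that
$$\|\varphi_n^g\|\le C,\qquad m_{\varphi_n^g}(k)\le m(k)\qquad(g\in E\cup E^{-1};\ n,k\in\mathbb N).\tag{3}$$
By Theorem A, every $\Psi_\omega$ satisfies the same bounds.

Put $\beta(t)=\inf_k(kt+2Cm(k))$. This function is nondecreasing and tends to $0$ as $t\to0$. Any genuine action $\alpha$ satisfying the bounds (3) obeys
$$\delta(\alpha^{xy^{-1}},\mathrm{id})\le\beta(\delta(\alpha^x,\alpha^y))\qquad(x,y\in E).\tag{4}$$
To see this, write $\alpha^{xy^{-1}}(a)-a=(\alpha^x-\alpha^y)\alpha^{y^{-1}}(a)$ and approximate $\alpha^{y^{-1}}(a)$ by elements with $L\le k$.

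**Lemma 5.** *For each $\varepsilon>0$ there is $N$ such that, for every $n$, the set $E$ is covered by $N$ Borel sets on each of which $\delta(\varphi_n^x,\varphi_n^y)\le\varepsilon$.*

*Proof.* Put $t=\varepsilon/(2C+4)$. By (3) and Lemma 1(iii), there is $r$, independent of $n$ and $g\in E$, such that $\varphi_n^g(Z_n)$ lies within $t$ of $\mathsf B_r(A_n)$. By Lemma 1(ii), choose $t$-nets $a_1,\dots,a_p$ in $Z_n$ and $b_1,\dots,b_q$ in $\mathsf B_r(A_n)$, with $p,q$ independent of $n$. The $q^p$ Borel sets
$$\{g\in E:\ \|\varphi_n^g(a_i)-b_{f(i)}\|\le2t\text{ for all }i\},\qquad f:\{1,\dots,p\}\to\{1,\dots,q\},$$
cover $E$. On each of them, $\delta(\varphi_n^x,\varphi_n^y)\le2Ct+4t=\varepsilon$. ∎

**Proposition 6.** *If $G$ is locally tall, then every $\Psi_\omega$ is strongly continuous.*

*Proof.* Fix $\varepsilon>0$. By Lemma 5, there are Borel sets $E_n\subseteq E$ of measure at least $\mu(E)/N$ on which $\delta(\varphi_n^x,\varphi_n^y)\le\varepsilon$. Let $V$ be given by Proposition 4 with $c=\mu(E)/N$.

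Fix $g\in V$. Choose an infinite set $J\subseteq\mathbb N$ along which $\delta(\varphi_n^g,\mathrm{id})$ tends to its upper limit. Apply Proposition 4 to $(E_n)_{n\in J}$. It gives $g=x_1x_2^{-1}x_3x_4^{-1}$ and an infinite set $J'\subseteq J$ such that all four $x_i$ lie in $E_n$ for $n\in J'$.

Let $\omega'$ be a free ultrafilter containing $J'$, and put $\alpha=\Psi_{\omega'}$. This is a genuine action. By (1), both $\delta(\alpha^{x_1},\alpha^{x_2})$ and $\delta(\alpha^{x_3},\alpha^{x_4})$ are at most $\varepsilon$. Using (1) and (4),
$$\begin{aligned}\limsup_n\delta(\varphi_n^g,\mathrm{id})=\delta(\alpha^g,\mathrm{id})
&\le\|\alpha^{x_1x_2^{-1}}\|\,\delta(\alpha^{x_3x_4^{-1}},\mathrm{id})+\delta(\alpha^{x_1x_2^{-1}},\mathrm{id})\\&\le(C^2+1)\beta(\varepsilon).\end{aligned}$$

This bound holds for all $g\in V$ and no longer involves an ultrafilter. Hence, for every $\omega$, we have $\delta(\Psi_\omega(g),\mathrm{id})\to0$ as $g\to e$.

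Also $\|\Psi_\omega(g)\|\le C^2$ on $EE^{-1}$, which is an identity neighbourhood by the Steinhaus–Weil theorem. Density of $\operatorname{dom}L$ gives strong continuity at $e$, and therefore everywhere. ∎

**Proof of Theorem B.** Let $\mathcal S_0$ consist of the countably many generating arrows and the images of countable dense subsets of the $G_i$. By Lemma 2, pass to a subsequence converging at every arrow of $\mathcal S_0$.

The functors $\Psi_\omega$ of this subsequence all agree on $\mathcal S_0$. By Proposition 6, they agree on each $G_i$. By functoriality, they agree on $\mathcal S$. So the subsequence converges at every arrow. The remaining assertions follow from Theorem A and Proposition 6. ∎

The Borel hypothesis cannot be omitted. Compose the Möbius action of $SL_2(\mathbb C)$ on $S^2$ with a discontinuous field automorphism of $\mathbb C$. The resulting constant sequence is tame, and its limit is discontinuous.

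## 5. Equicontinuity and proof of Corollary D

**Lemma 7.** *Let $G$ be any lcsc group, and let $\alpha_n$ be strongly continuous actions of $G$ by maps on $A_n\to A$. If $\alpha_n^g\to\alpha^g$ for every $g$, then*
$$\lim_{g\to e}\ \sup_n\delta(\alpha_n^g,\mathrm{id})=0.$$

*Proof.* The actions are tame by Lemma 2, so we may take $E$ and $\beta$ as in Section 4. The maps $A\to A$ form a separable space for $\delta$, since they embed isometrically in $C(Z,A)$ for a compact set $Z\subseteq A$. Choose a countable set $E_0\subseteq E$ such that $\{\alpha^h:h\in E_0\}$ is dense in $\{\alpha^g:g\in E\}$.

Fix $\varepsilon>0$. By (1), the Borel sets
$$\{g\in E:\ \delta(\alpha_n^g,\alpha_n^h)<\varepsilon\text{ for all }n\ge j\},\qquad h\in E_0,\ j\in\mathbb N,$$
cover $E$. One of them, say $Y$, has positive measure. By (4), $\delta(\alpha_n^g,\mathrm{id})\le\beta(2\varepsilon)$ for all $n\ge j$ and all $g$ in the identity neighbourhood $YY^{-1}$.

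For each of the finitely many $n<j$, strong continuity, the uniform boundedness principle and compactness of $Z_n$ give $\delta(\alpha_n^g,\mathrm{id})\to0$ as $g\to e$. ∎

**Proof of Corollary D.** Positive maps have norm $1$. By Theorem B, we may assume that $\alpha_n^g\to\alpha^g$ for all $g$, where $\alpha$ is a strongly continuous action by positive maps.

The function $D(g)=\sup_n\operatorname{dil}\alpha_n^g$ is finite, lower semicontinuous and submultiplicative. By Baire's theorem it is locally bounded. Since $\operatorname{dil}\alpha^g\le D(g)$, all the systems involved are Lipschitz dynamical systems in the sense of [L3].

Make the given tunnels covariant using the identity map of $G$. Call states $\nu$ of $A$ and $\nu'$ of $A_n$ *matched* if their pullbacks to $D_n$ are at Monge–Kantorovich distance at most $\chi_n$. Every state on either side has a match. By the definition of the covariant propinquity [L3], it suffices to prove
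$$\lim_\omega\big|\nu_n(\alpha^{g_n}(c_n))-\nu_n'(\alpha_n^{g_n}(a_n))\big|=0\tag{5}$$
for every $\omega$, whenever $\nu_n,\nu_n'$ are matched, $c_n\sim_1a_n$, and the $g_n$ lie in a compact set.

After subtracting scalars, we may assume that $(a_n)$ is bounded. Let $a=\lim_\omega c_n$, $g=\lim_\omega g_n$ and $b=\alpha^g(a)$. Then $\alpha^{g_n}(c_n)$ tends to $b$ in norm along $\omega$. By Lemma 7,
$$\|\alpha_n^{g_n}(a_n)-\alpha_n^g(a_n)\|\le\delta(\alpha_n^{g^{-1}g_n},\mathrm{id})\to_\omega0 .$$
With Lemma 1(i), this gives $\alpha_n^{g_n}(a_n)\to_\omega b$.

Finally, $b_n\to_\omega b$ implies $\nu_n(b)-\nu_n'(b_n)\to_\omega0$. Indeed, the difference is at most $l\chi_n$ in modulus when $b\sim_l b_n$, and the general case follows by density. This proves (5). ∎

## 6. Proof of Theorem C

Theorem B gives (1)⇒(2). Gromov–Hausdorff convergence implies propinquity convergence of the algebras $C(X)$ with their Lipschitz seminorms [L2], so (2)⇒(3). Splittings exist, so (4)⇒(1).

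It remains to prove (3)⇒(4). Let $\theta:H\times K\to G$ be a splitting that violates (4). We construct a counterexample to (3).

**Step 1: representations.** There are continuous unitary representations $U_n$ of $H\times K$, of one fixed finite dimension, with no subsequence equicontinuous at $e$.

If $\mathfrak h$ is not perfect, simple connectivity gives a continuous surjective homomorphism $\xi:H\to\mathbb R$, and we take $U_n=e^{in\xi}$. If $K$ is not tall, take pairwise inequivalent irreducible representations of $K$ of one dimension. An equicontinuous subsequence would have a uniformly convergent subsequence, contradicting the orthonormality of characters.

**Step 2: lengths.** By Struble's theorem [St], $G$ has a proper left-invariant compatible metric. Write $|g|$ for the distance from $g$ to $e$.

Choose a compact identity neighbourhood $W\subseteq H\times K$ such that $\theta$ is injective on $W^2$. Rescale the metric so that $\{|g|\le1\}\subseteq\theta(W)$. For $|g|<1$, let $\tilde g\in W$ be the lift of $g$. Lifting is continuous, and $\widetilde{gh}=\tilde g\tilde h$ whenever $|g|,|h|,|gh|<1$.

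Define
$$\ell_n(g)=\begin{cases}\min\{1,\ |g|+\|U_n(\tilde g)-1\|\},&|g|<1,\\ 1,&|g|\ge1.\end{cases}$$
This is a length. Indeed, subadditivity needs checking only when $\ell_n(g)+\ell_n(h)<1$, and then the lifts multiply. It is continuous at $e$, hence continuous. Its metric $d_n$ satisfies $\min(1,|x^{-1}y|)\le d_n(x,y)\le1$.

For $|x|,|y|<r<1/2$, we have
$$d_n(x,y)\le2r+\|U_n(\tilde x)-U_n(\tilde y)\| .$$
The unitary group is totally bounded, and every compact set is covered by finitely many left translates of $\{|x|<r\}$. So $(\ell_n)$ is uniformly precompact. By Step 1, no subsequence is equicontinuous at $e$.

**Step 3: compact spaces.** On $G\cup\{\infty\}$, put $w(x)=e^{-|x|}$, $w(\infty)=0$, and $d_n(x,\infty)=1$ for $x\in G$. Define
$$\varrho_n(x,y)=|w(x)-w(y)|+\min(w(x),w(y))\,d_n(x,y).$$

To check the triangle inequality, put $v=\min(w(x),w(y))$. The inequality through $z$ is immediate if $w(z)\ge v$. If $w(z)<v$, then
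$$\varrho_n(x,z)+\varrho_n(z,y)\ge|w(x)-w(y)|+2(v-w(z))+w(z)d_n(x,y)\ge\varrho_n(x,y).$$

The metric space $X_n=(G\cup\{\infty\},\varrho_n)$ is the one-point compactification of $G$, with $\infty$ isolated if $G$ is compact. So left translation, fixing $\infty$, is a continuous action.

Put $M=\max(w(x),w(y))$. Since $|w(x)-w(y)|\le Md_n(x,y)$, we have
$$M\,d_n(x,y)\le\varrho_n(x,y)\le2M\,d_n(x,y).\tag{6}$$
As $w(gx)\le e^{|g|}w(x)$, translation by $g$ is $2e^{|g|}$-Lipschitz on every $X_n$.

The set $\{w<\varepsilon\}$ is the $\varepsilon$-ball about $\infty$, and its complement is a fixed compact subset of $G$. By Step 2 and (6), the $X_n$ are uniformly totally bounded, with diameter at most $2$. By Gromov's compactness theorem, we may assume that they converge.

Let $\alpha_n^gf=f(g^{-1}\,\cdot)$. Testing on $f=\varrho_n(\cdot,e)$ at the point $g$ gives
$$\delta(\alpha_n^g,\mathrm{id})\ge\varrho_n(g,e)\ge\ell_n(g).$$
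By Step 2 and Lemma 7, no subsequence converges at every $g$, whatever tunnels are chosen. ∎

## 7. Proof of Corollary E

By Theorem B, pass to a subsequence converging to a strongly continuous action $\alpha$ by $*$-automorphisms. Let $\mathbb E_n$ and $\mathbb E$ denote averaging over $G$.

**Ergodicity.** If $a\sim_1a_n$, the functions $g\mapsto\alpha_n^g(a_n)$ are uniformly equicontinuous, by Lemma 7. Approximating their integrals by the same Riemann sums gives $\mathbb E_n(a_n)\to\mathbb E(a)$. The elements $\mathbb E_n(a_n)$ are scalars, so $\mathbb E(a)$ is a scalar. By linearity and density, $\alpha$ is ergodic.

Now assume that the $A_n$ are finite-dimensional. We use a matrix-valued version of the Berezin symbol employed by Rieffel [R2].

**Highest weights.** Connectedness and ergodicity give $A_n=\operatorname{End}V_n$, where $V_n$ is an irreducible unitary representation of the universal cover of $G$. Fix a maximal torus $T$ and simple roots $\gamma_i$. Let $\lambda_n$ be the highest weight of $V_n$. After passing to a subsequence, there is an index set $I$ such that $(\lambda_n,\gamma_i)$ is constant for $i\in I$ and tends to infinity for $i\notin I$.

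Let $\mathfrak l$ be the Levi subalgebra determined by $I$. Let $W_n$ be the sum of the weight spaces with weights in $\lambda_n-\sum_{i\in I}\mathbb Z_{\ge0}\gamma_i$. It is the irreducible $\mathfrak l$-module generated by a highest weight vector, so its dimension $d$ is independent of $n$. Let $P_n$ be the orthogonal projection onto $W_n$.

Normalize root vectors so that $e_\gamma^*=e_{-\gamma}$ and the Killing pairing of $e_\gamma$ with $e_{-\gamma}$ is $1$. Let $\mathcal N$ be the set of positive roots outside $\mathfrak l$, and put
$$Q=2\sum_{\gamma\in\mathcal N}e_\gamma^*e_\gamma .$$
This operator commutes with $\mathfrak l$, and $e_\gamma W_n=0$ for $\gamma\in\mathcal N$.

Consider an irreducible $\mathfrak l$-summand of $V_n$ with highest weight $\nu=\lambda_n-\kappa$. Let $\rho$ be half the sum of the positive roots. Applying the Casimir operator to a highest weight vector of this summand shows that $Q$ acts on it by
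$$|\lambda_n|^2-|\nu|^2+2(\rho,\kappa)=2(\lambda_n+\rho,\kappa)-|\kappa|^2.\tag{7}$$

Since $|\nu|\le|\lambda_n|$, an eigenvalue at most $R$ forces $2(\rho,\kappa)\le R$. This confines $\kappa$ to a finite set independent of $n$. If the summand lies in $W_n^\perp$, then $\kappa$ involves some $\gamma_i$ with $i\notin I$. For each such fixed $\kappa$, the right side of (7) tends to infinity.

Hence $Q\ge c_n(1-P_n)$ for some $c_n\to\infty$. For $x\in A_n$ and $v\in W_n$, it follows that
$$c_n\|(1-P_n)xv\|^2\le\langle Qxv,xv\rangle=2\sum_{\gamma\in\mathcal N}\|[e_\gamma,x]v\|^2.\tag{8}$$

**A finite-dimensional representation of $A$.** Let $b\sim_1b_n$. By Lemma 7, $b_n$ is approximated, uniformly in $n$, by elements $x_n=\int f(g)\alpha_n^g(b_n)\,dg$ with $f\in C^\infty(G)$. For fixed $f$, the commutators $[e_\gamma,x_n]$ are bounded in $n$, because the derivatives fall on $f$. So (8) gives
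$$\|(1-P_n)b_nP_n\|\to0 .$$

Identify each $W_n$ unitarily with $\mathbb C^d$ and fix $\omega$. Define
$$\sigma(a)=\lim_\omega P_na_nP_n\in M_d\qquad\text{whenever }a_n\to a.$$
This is a unital positive map. We have just shown that $\sigma(ab)=\sigma(a)\sigma(b)$ when $L(b)\le1$, so $\sigma$ is a $*$-homomorphism.

The $*$-homomorphism $A\to C(G,M_d)$ given by $a\mapsto(g\mapsto\sigma(\alpha^g(a)))$ is injective. Indeed, an element $a$ of its kernel satisfies $\sigma(\mathbb E(a^*a))=0$, whereas $\mathbb E(a^*a)$ is a strictly positive scalar if $a\neq0$.

**The commutative case.** Suppose $A=C(X)$. By ergodicity, $X$ is a homogeneous space of $G$. The state $\operatorname{tr}\circ\sigma$ is a finitely supported measure on $X$. It is $T$-invariant because $P_n$ commutes with the torus. As $T$ is connected, it fixes a point of $X$. Thus $\dim X\le\dim G/T<\dim G$, and $A\not\cong C(G)$. ∎

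**The conjecture of [L1].** It concerns the seminorms
$$L(a)=\sup_{g\ne e}\|\alpha_n^g(a)-a\|/\ell(g),$$
where $\ell$ is a fixed continuous length vanishing only at $e$. For these, tameness is automatic.

Indeed, let $L(a)\le1$. After subtracting the scalar $\mathbb E_n(a)$, we have $\|a\|\le\max\ell$. Let $f_r=C_r\max(r-\ell,0)$, with $C_r$ chosen so that $\int f_r=1$, and put $b=\int f_r(x)\alpha_n^{xg}(a)\,dx$. Then
$$L(b)\le C_r\max\ell,\qquad\|b-\alpha_n^g(a)\|\le\sup_{\ell(x)\le r}\ell(g^{-1}xg).$$
Both bounds are independent of $n$, and the second tends to $0$ with $r$.

Hence $C(G)$, although it carries an ergodic action of $G$, is not a limit of these finite-dimensional spaces. Allowing closed subgroups that converge to $G$ in the Hausdorff metric changes nothing. They eventually equal $G$, since the pairs that topologically generate $G$ form a nonempty open set [F].

## References

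* [BCFL] J. Bassi, R. Conti, C. Farsi, F. Latrémolière, *Isometry groups of inductive limits of metric spectral triples and Gromov–Hausdorff convergence*, arXiv:2302.09117.
* [CS] E. Croot, O. Sisask, *A probabilistic technique for finding almost-periods of convolutions*, Geom. Funct. Anal. 20 (2010).
* [F] M. Field, *Generating sets for compact semisimple Lie groups*, Proc. Amer. Math. Soc. 127 (1999).
* [FY] K. Fukaya, T. Yamaguchi, *The fundamental groups of almost nonnegatively curved manifolds*, Ann. of Math. 136 (1992).
* [G] W. T. Gowers, *Quasirandom groups*, Combin. Probab. Comput. 17 (2008).
* [GI] D. Guido, T. Isola, *The problem of completeness for Gromov–Hausdorff metrics on C\*-algebras*, arXiv:math/0502013.
* [H] J. Harvey, *Equivariant Alexandrov geometry and orbifold finiteness*, arXiv:1401.0531.
* [HK] K. H. Hofmann, L. Kramer, *Transitive actions of locally compact groups on locally contractible spaces*, arXiv:1301.5114.
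* [L1] F. Latrémolière, *Actions of categories by Lipschitz morphisms on limits for the Gromov–Hausdorff propinquity*, arXiv:1708.01973.
* [L2] F. Latrémolière, *The dual Gromov–Hausdorff propinquity*, arXiv:1311.0104.
* [L3] F. Latrémolière, *The covariant Gromov–Hausdorff propinquity*, arXiv:1805.11229.
* [L4] F. Latrémolière, *Convergence of Cauchy sequences for the covariant Gromov–Hausdorff propinquity*, arXiv:1806.04721.
* [R1] M. A. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998).
* [R2] M. A. Rieffel, *Matrix algebras converge to the sphere for quantum Gromov–Hausdorff distance*, Mem. Amer. Math. Soc. 168 (2004).
* [Sh] A. I. Shtern, *A version of van der Waerden's theorem and a proof of Mishchenko's conjecture on homomorphisms of locally compact groups*, Izv. Math. 72 (2008).
* [St] R. A. Struble, *Metrics in locally compact groups*, Compositio Math. 28 (1974).
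* [W] B. L. van der Waerden, *Stetigkeitssätze für halbeinfache Liesche Gruppen*, Math. Z. 36 (1933).
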